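\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ctop}[1]{\chi_{top}(#1)}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{cov}{Convention}
\newtheorem*{defn}{Definition}

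\begin{document}
\title{Betti numbers and volumes of canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a canonical model of dimension $n$. We show that for $n\geq7$ the Betti numbers of $X$ admit no bound which is linear in $K_X^n$, and that in every dimension such a bound exists once the Cartier index of $K_X$ is fixed.
\end{abstract}
\maketitle

\section{Introduction}
A complex variety of general type is birational to a unique \emph{canonical model}, that is, a projective variety $X$ with canonical singularities and ample canonical divisor. The topology of $X$ is therefore a birational invariant, and it is a basic problem of geography to compare it with the volume $K_X^n$, where $n=\dim X$. For surfaces, Noether's formula and Noether's inequality bound all Betti numbers linearly in the volume. In higher dimensions, Catanese and Schneider \cite{CS} gave linear bounds for the Chern numbers when $X$ is smooth; see also \cite{CL} and \cite{DS}. The statement for Betti numbers is due to D.-Q. Zhang.
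\begin{thm}[\cite{Zha}, Theorem 1.3]\label{smooth}
There is a constant $a_n$ such that $b_i(X)\leq a_nK_X^n$ for all $i$ and all smooth projective $n$-folds $X$ with $K_X$ ample.
\end{thm}
Canonical models are singular in general, and then much less is known. Chen and Hacon \cite{CH} proved a linear bound for $\chi(\Oo_X)$ for threefolds of arbitrary index. Martinelli, Schreieder and Tasin showed that the dimension and the volume determine a minimal or canonical model up to finitely many homeomorphism types (\cite{MST}, Corollary 8), but their argument gives no rate of growth. Does Theorem \ref{smooth} hold for all canonical models? Our main result is that it does not.
\begin{thm}\label{mthm}
Let $n\geq7$. There are a constant $c_n>0$ and a sequence of $n$-dimensional canonical models $X_q$ such that $K_{X_q}^n\rightarrow\infty$ and
\[|\ctop{X_q}|\geq c_n\,(K_{X_q}^n)^{\gamma_n},\qquad\mbox{where }\ \gamma_n=\frac{(n-3)^2}{2n-3}>1.\]
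\end{thm}
Since $\gamma_n$ grows like $n/2$, there is not even a polynomial bound whose degree is independent of the dimension.

The examples are cyclic covers of a variety with a torus action. We take a trivial family of tori over $\A^2$ and a linear system which degenerates it along many lines through the origin. The volume is controlled by the degree of this linear system. An integrality argument shows that an open subset of the canonical modification carries all these degenerations simultaneously. Its fibre over the origin is described by a hyperplane arrangement, and the number of rays of the arrangement is much larger than the volume.

Our second result shows that any such examples must have unbounded index. We write $b(X)$ for the sum of the Betti numbers, with coefficients in an arbitrary field, and $b_c(X)$ for the same sum for cohomology with compact supports.
\begin{thm}\label{lin}
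There is a constant $C_n$ with the following property. Let $X$ be a projective log canonical variety of dimension $n$ and let $L$ be an ample Cartier divisor such that $L-K_X$ is nef.
\begin{enumerate}[(i)]
\item We have $b(X)\leq C_nL^n$. In particular, if $rK_X$ is ample and Cartier for a positive integer $r$, then $b(X)\leq C_nr^nK_X^n$.
\item If each of the subsets $B\subset A\subset X$ is the common zero locus of some sections of $kL$, then $b_c(A\setminus B)\leq C_nk^nL^n$.
\end{enumerate}
\end{thm}
Bounds for hypersurfaces in a singular variety, with a constant depending on that variety, are given in \cite{PZZ}. To prove Theorem \ref{lin} we project to a projective space, cut out the ramification locus by equations of controlled degree, and use induction. H.-K. Chen uses this technique for the Euler characteristic of algebraic sets in affine space (\cite{Che}, Section 3), where the equations are resultants. Here their degrees have to be independent of $L^n$, and we obtain them from log canonical centers on $X\times X$.

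The examples of Theorem \ref{mthm} are also large in other respects. Let $Ib(X)$ be the total dimension of the rational intersection cohomology of $X$.
\begin{thm}\label{app}
The varieties $X_q$ and the constant $c_n$ can be chosen so that each of the following is at least $c_n(K_{X_q}^n)^{\gamma_n}$: the number $Ib(X_q)$, the embedding dimension of some Gorenstein point of $X_q$, and the minimal number of homogeneous generators of the canonical ring of $X_q$.
\end{thm}

Two questions are left open. We do not know whether a linear bound independent of the index holds for $3\leq n\leq6$; our construction stops at $\gamma_6=1$. We also do not know the optimal exponent for $n\geq7$.

Section \ref{spre} collects the geometric and topological tools. Theorem \ref{mthm} is proved in Section \ref{sfail} and Theorem \ref{lin} in Section \ref{slin}; these two sections are independent of each other. Section \ref{sapp} contains examples and the proof of Theorem \ref{app}.

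\section{Preliminaries}\label{spre}
We work over $\Cc$ and use the terminology of \cite{KM}.
\subsection{Geometry of singular varieties}
Let $W$ be a projective variety and let $Y\rightarrow W$ be a resolution. By \cite{BCHM}, Theorem 1.2, the relative canonical model $P$ of $Y$ over $W$ exists. It has canonical singularities, $K_P$ is ample over $W$, and $P\rightarrow W$ is birational. We call $P$ the \emph{canonical modification} of $W$. Taking $Y$ equivariant, one sees that a torus action on $W$ lifts to $P$.
\begin{lem}\label{cover}
Let $W\subset\Pp^N$ have dimension $n$, let $P$ be its canonical modification and let $M$ be the pull-back to $P$ of a hyperplane.
\begin{enumerate}[(i)]
\item $K_P+cM$ is ample for $c>2n$.
\item Let $B\in|6nM|$ be general, and for $j=2,3$ let $\pi_j:X^{(j)}\rightarrow P$ be the cyclic cover of degree $j$ branched along $B$. Then $X^{(j)}$ is a canonical model, $K_{X^{(j)}}=\pi_j^*(K_P+(j+1)nM)$, and
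\[2\ctop{X^{(2)}}-\ctop{X^{(3)}}=\ctop{P}.\]
\end{enumerate}
\end{lem}
\begin{proof}
By the cone theorem (\cite{KM}, Theorem 3.7), each $K_P$-negative extremal ray is spanned by a curve $C$ with $-K_P\cdot C\leq2n$. This curve is not contracted in $W$, so $M\cdot C\geq1$. Hence $K_P+2nM$ is nef. As $K_P+cM$ is ample for $c\gg0$, (i) follows by convexity.

The variety $X^{(j)}$ is irreducible and normal because $B$ is nonzero and reduced. Its canonical divisor is given by the Hurwitz formula. Fix a resolution $\tilde P\rightarrow P$. The pull-back of $B$ to $\tilde P$ is smooth, so $X^{(j)}\times_P\tilde P$ is a resolution of $X^{(j)}$. Its relative canonical divisor is the pull-back of $K_{\tilde P/P}\geq0$, so $X^{(j)}$ is canonical. The last formula follows from $\ctop{X^{(j)}}=j\ctop{P}-(j-1)\ctop{B}$.
\end{proof}

Now let $X$ be log canonical and consider a formal product $\prod\fa_i^{t_i}$ of nonzero ideal sheaves with exponents $t_i\in\Q_{\geq0}$. On a log resolution $f:Y\rightarrow X$ write $\fa_i\Oo_Y=\Oo_Y(-G_i)$ and
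\begin{equation}\label{theta}
K_Y+\Theta=f^*K_X+\sum t_iG_i.
\end{equation}
The \emph{non-lc locus} of $(X,\prod\fa_i^{t_i})$ is the image of the components of $\Theta$ with coefficient greater than one. An \emph{lc center} is the image of a component with coefficient one, on some log resolution. The following bound is well known.
\begin{lem}\label{lct}
If $\fa$ vanishes at a point $x$ and $(X,\fa^t)$ is log canonical at $x$, then $t\leq n=\dim X$.
\end{lem}
\begin{proof}
Let $E$ be a prime divisor over $x$ on the normalized blow-up of $x$, and let $e=\ord_E\mathfrak m_x$. General $g_1,...,g_n\in\mathfrak m_x$ have order $e$, and $g_2/g_1,...,g_n/g_1$ are algebraically independent on $E$. Thus the local section $dg_1\wedge...\wedge dg_n$ of $\omega_X$ has order $ne-1$ along $E$. So the log discrepancy of $E$ over $X$ is at most $ne\leq n\ord_E\fa$.
\end{proof}
We will use the vanishing theorem of Ambro and Fujino, and Fujino's version of Koll\'ar's effective base point free theorem.
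\begin{thm}[\cite{F2}, Theorem 6.3]\label{van}
Let $f:Y\rightarrow X$ be a morphism of projective varieties with $Y$ smooth. Let $\Delta$ be a $\Q$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. If $N$ is a Cartier divisor and $N-(K_Y+\Delta)$ is $\Q$-linearly equivalent to the pull-back of an ample $\Q$-divisor, then $H^p(X,f_*\Oo_Y(N))=0$ for $p>0$.
\end{thm}
\begin{thm}[\cite{F1}, Theorem 1.1]\label{bpf}
There is a positive integer $m_n$ such that $|m_nL|$ is base point free whenever $X$ is a projective log canonical $n$-fold, $L$ is a nef Cartier divisor and $2L-K_X$ is ample.
\end{thm}

\subsection{Topology of torus actions and of affine varieties}
The first lemma is the source of our lower bounds.
\begin{lem}\label{torus}
Let a torus $T$ act on a normal projective variety $P$, with $\Cc(P)^T\cong\Cc(t)$. Let $D$ be an invariant ample $\Q$-Cartier divisor. Assume that the weights of the spaces $H^0(P,kD)\subset\Cc(P)$, $k>0$, generate a strictly convex cone with $N$ extremal rays. Then $\ctop{P}\geq N$. Moreover, for $k$ sufficiently divisible there are $N$ fixed points at which the fibres of $\Oo_P(kD)$ have distinct weights.
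\end{lem}
\begin{proof}
Choose $k$ such that $kD$ is very ample and its section ring is generated in degree one. The weights of $H^0(P,kD)$ generate the cone, so their convex hull has at least $N$ vertices. Embed $P$ by a basis of weight vectors. The fixed locus of the ambient projective space is a disjoint union of linear subspaces, one for each weight. Given a vertex, take a one-parameter subgroup whose minimum on the convex hull is attained only there. The limit of a general point of $P$ under this subgroup lies in the corresponding linear subspace. This proves the last assertion and shows that $P^T$ has at least $N$ connected components.

The coordinate charts cover $P$ by invariant affine open sets $\Spec R$. The ring $R^T$ is normal, finitely generated and contained in $\Cc(t)$, so $\Spec R^T$ is a point or a smooth rational curve. The fixed locus in $\Spec R$ is defined by the elements of nonzero weight, so it is isomorphic to a closed subset of $\Spec R^T$. Hence every connected component of $P^T$ is a point or a $\Pp^1$, and $\ctop{P}=\ctop{P^T}\geq N$.
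\end{proof}
The second lemma gives our upper bounds. It combines the usual reduction of Betti numbers to Euler characteristics (cf. \cite{Kat}, \cite{Zha}) with Huh's count of critical points \cite{Huh}.
\begin{lem}\label{aff}
Let $U$ be a smooth affine variety with units $y_1,...,y_m,g$. Assume that $y=(y_1,...,y_m):U\rightarrow\A^m$ is \'etale and that $(y,g):U\rightarrow\Gm^{m+1}$ is finite. Take a general flag of affine subspaces $\Lambda_0\subset...\subset\Lambda_m=\A^m$ and put $U_j=y^{-1}\Lambda_j$. For general $\lambda_0,...,\lambda_m\in\Cc$, the restriction to $U_j$ of
\[\eta=\lambda_0\frac{dg}{g}+\sum_{i=1}^m\lambda_i\frac{dy_i}{y_i}\]
has a finite number $z_j$ of zeros, and $b_c(U)=b(U)\leq2(z_0+...+z_m)$.
\end{lem}
\begin{proof}
Compactify $U_j$ by a simple normal crossing divisor $\partial$. Since $(y,g)$ is proper, one of our units has a zero or a pole along any given component of $\partial$. So all residues of $\eta$ are nonzero, and $\eta$, as a section of $\Omega^1(\log\partial)$, has no zero on $\partial$. The forms $dy_i/y_i$ generate $\Omega^1_{U_j}$, so the zero scheme of $\eta$ on $U_j$ is finite and reduced. Therefore $z_j=c_j(\Omega^1(\log\partial))=(-1)^j\ctop{U_j}$.

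The Lefschetz theorem for a quasi-finite map from a smooth variety and a general hyperplane (\cite{GM}, Part II, 1.1 and 1.2) gives $H_i(U_j,U_{j-1})=0$ for $i<j$. The same holds for $i>j$, because $U_j$ and $U_{j-1}$ are affine. Hence
\[b(U_j)\leq b(U_{j-1})+|\ctop{U_j}-\ctop{U_{j-1}}|=b(U_{j-1})+z_j+z_{j-1}.\]
Sum over $j$, and use Poincar\'e duality for $b_c$.
\end{proof}

\section{The failure of the linear bound}\label{sfail}
In this section we prove Theorem \ref{mthm}. Put $d=n-3$ and let $q$ be a large integer. The symbol $|\cdot|$ denotes the maximum norm. Define
\[\Xi=\{(p,1)\in\Z^{d+1}\mid p\in\Z^d,\ |p|\leq q\}.\]
For $a\in\R^{d+1}$ and $w\in\Xi$ let $\beta_w(a)=\max\{0,-\pr{a}{w}\}$, and let $\beta=\sum_{w\in\Xi}\beta_w$. Since $\Xi$ spans $\R^{d+1}$, the rational polyhedral cone
\[\sigma=\{(a,s)\in\R^{d+1}\times\R\mid s\geq\beta(a)\}\]
is strictly convex. Let $N_q$ be the number of its extremal rays. The theorem rests on the next two statements.
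\begin{pro}\label{rays}
There is $\epsilon_d>0$ such that $N_q\geq\epsilon_d\,q^{d^2}$ for all large $q$.
\end{pro}
\begin{pro}\label{model}
There is an $n$-dimensional variety $W\subset\Pp^N$ such that, with $P$ and $M$ as in Lemma \ref{cover},
\begin{enumerate}[(i)]
\item $2q-n\leq(K_P+cM)^n\leq C'_nq^{2d+3}$ for $c=3n$, $4n$, where $C'_n$ depends only on $n$;
\item $\ctop{P}\geq N_q$.
\end{enumerate}
\end{pro}

\subsection{The number of extremal rays}
We need an affine version of a count of B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT}. We include a proof.
\begin{lem}\label{grid}
For large $q$, at least $\epsilon_d\,q^{d^2}$ affine hyperplanes of $\R^d$ are spanned by lattice points of norm at most $q$.
\end{lem}
\begin{proof}
Let $r$ be a positive integer and let $A=\kappa r^{d-1}$. Here $\kappa\geq4d\cdot9^{d-1}$ is a constant, so large that there are at least $A^d$ primitive vectors $a\in\Z^d$ with $|a|\leq A$.

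Let $v$ be primitive with $|v|=j\leq r$, say $|v_d|=j$. A vector $a\in\Z^d$ orthogonal to $v$ is determined by $a_1,...,a_{d-1}$, and these satisfy $\sum_{i<d}a_iv_i\equiv0$ mod $j$. The congruence has $j^{d-2}$ solutions modulo $j$. So at most $j^{d-2}(3A/j)^{d-1}$ vectors with $|a|\leq A$ are orthogonal to $v$. There are at most $2d(3j)^{d-1}$ vectors $v$ of norm $j$. Thus the number of $a$ with $|a|\leq A$ which are orthogonal to a nonzero lattice vector of norm at most $r$ is bounded by
\[\sum_{j=1}^r2d\cdot9^{d-1}A^{d-1}j^{d-2}\leq2d\cdot9^{d-1}A^{d-1}r^{d-1}\leq A^d/2.\]

At least $A^d/2$ primitive vectors $a$ remain. For each of them the lattice $a^\perp\cap\Z^d$ has rank $d-1$, covolume at most $\sqrt d\,\kappa r^{d-1}$, and no nonzero vector of norm at most $r$. By Minkowski's second theorem it contains $d-1$ independent vectors of norm at most $\kappa'r$, where $\kappa'$ depends only on $d$. The hyperplanes $p+a^\perp$ with $p\in\{0,...,r\}^d$ are distinct, and each is spanned by lattice points of norm at most $(\kappa'+1)r$. Allowing for the sign of $a$, we obtain at least $A^dr^d/4\geq r^{d^2}$ hyperplanes. Now take $r=\lfloor q/(\kappa'+1)\rfloor$.
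\end{proof}
\begin{proof}[Proof of Proposition \ref{rays}]
The equation of a hyperplane in Lemma \ref{grid} is a nonzero vector $a\in\R^{d+1}$ which is orthogonal to $d$ linearly independent elements of $\Xi$. Different hyperplanes give non-proportional vectors. So it is enough to show that $(a,\beta(a))$ spans an extremal ray of $\sigma$.

Assume $(a,\beta(a))=(a',s')+(a'',s'')$ with both terms in $\sigma$. Each $\beta_w$ is subadditive, so $s'=\beta(a')$ and $\beta_w(a)=\beta_w(a')+\beta_w(a'')$ for all $w$. The latter means that $\pr{a'}{w}$ and $\pr{a''}{w}$ never have opposite signs. Applied to those $w$ which are orthogonal to $a$, this gives $\pr{a'}{w}=0$, hence $a'=\lambda a$. Applied to any other $w$, it gives $0\leq\lambda\leq1$. Thus $(a',s')=\lambda(a,\beta(a))$.
\end{proof}

\subsection{The construction of the variety}
Consider $\Gm^{d+1}\times\A^2$ with coordinates $x_1,...,x_{d+1},t_1,t_2$. Choose pairwise non-proportional linear forms $\ell_w(t_1,t_2)$, one for each $w\in\Xi$. For $a\in\Z^{d+1}$ put
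\[f_a=x^a\prod_{w\in\Xi}\ell_w^{\beta_w(a)}.\]
Let $Q$ be the set of $a\in\Z^{d+1}$ with $|a_i|\leq1$ for $i\leq d$ and $|a_{d+1}|\leq q$. Let $\Hh$ be the vector space spanned by $t_1$, $t_2$ and the $f_a$ with $a\in Q$. It contains $f_0=1$ and generates the function field, so it defines a birational map onto a projective variety $W$. Let $P$ be the canonical modification of $W$, and let $M$ be the pull-back of the hyperplane given by $1\in\Hh$.

The torus $T=\Gm^{d+2}$ acts by scaling each $x_i$ separately and $t_1$, $t_2$ together. The function $f_a$ has weight $(a,\beta(a))$ and $t_i$ has weight $(0,1)$. So $T$ acts on $W$ and on $P$, and $\Cc(P)^T=\Cc(t_1/t_2)$. We take $K_P$ to be the divisor of
\[\omega=\frac{dx_1}{x_1}\wedge...\wedge\frac{dx_{d+1}}{x_{d+1}}\wedge dt_1\wedge dt_2.\]
Let $c=3n$ or $4n$. Then $D=K_P+cM$ is invariant and ample.

For the valuation $v$ of a prime divisor on any normal birational model, let $v(\omega)$ be the order of $\omega$ along that divisor, and put
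\[\mu(v)=-\min_{0\neq g\in\Hh}v(g)\in\Z_{\geq0}.\]
We have $v(M)=\mu(v)$. Also $v(K_P)\leq v(\omega)$ because $P$ is canonical, with equality for divisors on $P$. Hence
\begin{equation}\label{sec}
v(g)+k\left(v(\omega)+c\mu(v)\right)\geq0\quad\mbox{ for all }g\in H^0(P,kD)\mbox{ and all }v.
\end{equation}
The next lemma is the heart of the construction. Only the small set $Q$ was used to define $W$, but every $f_a$ is regular on $P\setminus\Supp D$.
\begin{lem}\label{ring}
The divisor $D$ is effective, its support contains that of $M$, and
\[\bigcup_{k>0}H^0(P,kD)=\bigoplus_{a\in\Z^{d+1}}\Cc[t_1,t_2]\,f_a.\]
\end{lem}
\begin{proof}
If $\ell$ and $\ell'$ are independent linear forms in $t_1$, $t_2$, then $\omega/\ell\ell'$ is a constant multiple of a wedge product of logarithmic differentials. It has at most a simple pole along any divisor, so
\begin{equation}\label{two}
v(\omega)+1\geq v(\ell)+v(\ell').
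\end{equation}
Let $v$ belong to a prime divisor on $P$. Its coefficient in $D$ is $v(\omega)+c\mu(v)$. If $\mu(v)>0$, then \eqref{two} for $t_1$, $t_2$ shows that this coefficient is at least $(c-2)\mu(v)-1>0$. It is also positive if $\mu(v)=0$ and $v(\omega)>0$.

Assume now that $\mu(v)=0$ and $v(\omega)\leq0$. We claim that $v(\omega)=0$ and that $v(f_a)\geq0$ for all $a\in\Z^{d+1}$. Put $\nu=(v(x_1),...,v(x_{d+1}))$ and let $e_1,...,e_{d+1}$ be the standard basis. Since $v\geq0$ on $\Hh$, the $v(\ell_w)$ are non-negative integers. By \eqref{two} there are only two cases.
\begin{enumerate}[(I)]
\item $v(\ell_w)=0$ for all $w$. Then $v(f_a)=\pr{a}{\nu}$, and $\pm e_i\in Q$ gives $\nu=0$. So all $x_i^{\pm1}$ and $t_i$ are regular along the divisor, and hence so is $\omega$. The claim follows.
\item $v(\ell_w)=1$ for one element $w=(p,1)$, and $v(\ell_{w'})=0$ for $w'\neq w$. Then $v(\omega)=0$ by \eqref{two}, and
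\[v(f_a)=\pr{a}{\nu}+\beta_w(a).\]
The vectors $\pm(e_i-p_ie_{d+1})$, $i\leq d$, lie in $Q$ and span $w^\perp$. Using them for $a$ gives $\nu=\lambda w$, with $\lambda=\nu_{d+1}\in\Z$. Using $a=\pm e_{d+1}$ gives $0\leq\lambda\leq1$. Thus $\nu=0$ or $\nu=w$, and in both cases $v(f_a)\geq0$ for every $a$.
\end{enumerate}
We have shown that $D\geq0$, that $\Supp M\subset\Supp D$, and that $t_1$, $t_2$ and all $f_a$ have poles only along $\Supp D$. This gives the inclusion $\supset$.

Conversely, $H^0(P,kD)$ is spanned by weight vectors, which have the form $g=x^a\gamma(t_1,t_2)$ with $\gamma$ rational. By \eqref{sec}, $v(g)\geq0$ whenever $v(\omega)=\mu(v)=0$. This applies to the divisor $\Gm^{d+1}\times C$ for every curve $C\subset\A^2$, so $\gamma$ is a polynomial. Next fix $w\in\Xi$. The birational automorphism $\theta$ given by $x_i\mapsto\ell_w^{w_i}x_i$, $t_i\mapsto t_i$ preserves $\omega$. So the valuation $v=\ord_{\ell_w}\circ\,\theta^*$ has $v(\omega)=0$. It satisfies $v(t_i)\geq0$ and $v(f_{a'})=\pr{a'}{w}+\beta_w(a')\geq0$ for all $a'$, hence $\mu(v)=0$. It follows that $\ord_{\ell_w}\gamma+\pr{a}{w}\geq0$. Therefore $\ell_w^{\beta_w(a)}$ divides $\gamma$ for every $w$, and $g\in\Cc[t_1,t_2]f_a$.
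\end{proof}

\subsection{The main proofs}
\begin{proof}[Proof of Proposition \ref{model}]
By Lemma \ref{ring} the weights of the spaces $H^0(P,kD)$ generate $\sigma$. So (ii) follows from Lemma \ref{torus}.

For $a\in Q$ and $w\in\Xi$ we have $|\pr{a}{w}|\leq(d+1)q$. Hence $\beta(a)\leq h$, where $h=(d+1)q(2q+1)^d$. On the compactification $V=(\Pp^1)^{d+1}\times\Pp^2$ there is thus an effective divisor $F$ of multidegree $(2,...,2,2q,h)$ with $\Hh\subset H^0(V,F)$. Applying \eqref{sec} to the prime divisors of $V$ we get $H^0(P,kD)\subset H^0(V,k(K_V+cF))$. Since $|-K_V|$ is non-empty,
\[D^n\leq c^nF^n=c^n\,n!\,2^dqh^2\leq C'_nq^{2d+3}.\]
Finally $D-M$ is ample by Lemma \ref{cover}, so $D^n\geq M^n=\deg W\geq\dim\Hh-n\geq2q-n$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{mthm}]
Apply Lemma \ref{cover} to $W$. One of the canonical models $X^{(2)}$ and $X^{(3)}$, which we call $X_q$, satisfies $3|\ctop{X_q}|\geq\ctop{P}$. By Propositions \ref{rays} and \ref{model},
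\begin{equation}\label{final}
3|\ctop{X_q}|\geq N_q\geq\epsilon_d\,q^{(n-3)^2}\quad\mbox{ and }\quad 2q-n\leq K_{X_q}^n\leq3C'_nq^{2n-3}.
\end{equation}
The theorem follows, since $(n-3)^2-(2n-3)=(n-2)(n-6)>0$.
\end{proof}

\section{The linear bound for fixed index}\label{slin}
This section is devoted to Theorem \ref{lin}.
\begin{cov}
Until the last proof of the section, $X$ is a projective log canonical $n$-fold and $L$ is an ample and base point free Cartier divisor with $L-K_X$ nef. Then $(X\times X,L\boxtimes L)$ satisfies the same assumptions in dimension $2n$.
\end{cov}
\begin{defn}
A closed subset of $X$ has \emph{level $k$} if it is the common zero locus of some sections of $kL$. The \emph{degree} of a subvariety $Z$ is $\deg Z=L^{\dim Z}\cdot Z$. The degree of a locally closed set is the sum of the degrees of the closures of all its irreducible components.
\end{defn}
A set of level $k$ also has level $k+1$, and the union of two sets of levels $k$ and $k'$ has level $k+k'$. If $Z$ is irreducible of dimension $m$ and $A$ has level $k$, then
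\begin{equation}\label{bez}
\deg(Z\cap A)\leq k^m\deg Z.
\end{equation}
Indeed, cutting with one section at a time does not increase the sum of $k^{\dim Z'}\deg Z'$ over the components $Z'$. This B\'ezout inequality holds on any projective variety with an ample line bundle.

To make the induction work we prove a more precise statement.
\begin{pro}\label{ind}
Let $B\subset A$ have level $k$ and assume $\dim(A\setminus B)\leq m$. Then $b_c(A\setminus B)\leq C(n,m,k)\deg(A\setminus B)$, where the constant depends only on $n$, $m$ and $k$.
\end{pro}

\subsection{The equations of lc centers}
The following lemma is a variant of the global generation of multiplier ideals, as used in \cite{EL}.
\begin{lem}\label{level}
Assume that $\fa_i\otimes\Oo_X(k_iL)$ is globally generated for all $i$ and that $\sum t_ik_i\leq k$. Then the union of the non-lc locus of $(X,\prod\fa_i^{t_i})$ with any finite set of lc centers has level $k+n+2$.
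\end{lem}
\begin{proof}
Use the notation of \eqref{theta}, on a log resolution where each given center is the image of a chosen component of $\Theta$ with coefficient one. Let $F$ be the sum of the remaining components with coefficient one, and let $N=F-\lfloor\Theta\rfloor$. The positive part of $N$ is exceptional. So $\mathcal J=f_*\Oo_Y(N)$ is an ideal sheaf, and its zero locus is the set in question. We have
\[N+jf^*L-(K_Y+\{\Theta\}+F)=f^*\left((j-k)L-K_X\right)+\Big(kf^*L-\sum t_iG_i\Big).\]
The last term is semiample. Choose a general $\Q$-divisor with small coefficients in its class and add it to the boundary $\{\Theta\}+F$. Then Theorem \ref{van} gives $H^p(X,\mathcal J(jL))=0$ for $p>0$ and $j\geq k+2$. By Castelnuovo--Mumford regularity (\cite{Laz}, Theorem 1.8.5), $\mathcal J((k+n+2)L)$ is globally generated.
\end{proof}
\begin{lem}\label{chain}
If $A$ has level $k$, there are sets $\emptyset=A_0\subset A_1\subset...\subset A_s=A$ of level $nk+n+2$ such that each $A_i$ is the union of $A_{i-1}$ and one irreducible closed set.
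\end{lem}
\begin{proof}
We may assume $A\neq X$. Let $\fa$ be the ideal generated by the given sections, and write $\fa\Oo_Y=\Oo_Y(-G)$ on a log resolution. For a component $E_i$ of $G$, let $\tau_i\geq0$ be the value of $t$ for which $E_i$ has coefficient one in the divisor $\Theta$ of $(X,\fa^t)$. Number the components so that $\tau_1\leq\tau_2\leq...$, and put $A_i=f(E_1\cup...\cup E_i)$. Let $s$ be the number of indices with $\tau_i\leq n$. Then $A_s=A$ by Lemma \ref{lct}. For $1\leq i\leq s$ the set $A_i$ is the union of the non-lc locus of $(X,\fa^{\tau_i})$ with some lc centers, so Lemma \ref{level} applies.
\end{proof}

\subsection{The ramification of a projection}
Let $Z$ be an irreducible component of a set $A$ of level $k$, and assume $m=\dim Z\geq1$. Choose $s_0,...,s_m\in H^0(X,L)$ without common zeros on $Z$. They define a finite surjection $\phi:Z\rightarrow\Pp^m$. Put $k'=2nk+3n+2$.
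\begin{lem}\label{diag}
There is a section $H$ of $k'L\boxtimes k'L$ such that for any points $z$, $z'$ of a general fibre of $\phi$ we have $H(z,z')\neq0$ if and only if $z=z'$.
\end{lem}
\begin{proof}
Assume first $Z\neq X$. Keep the notation of the previous proof, and choose $Y$ so that $s_0,...,s_m$ define a morphism $\psi:Y\rightarrow\Pp^m$. Among the components of $G$ with image $Z$, let $E$ be one with the smallest $\tau_i$, and call this value $t$. Then $(X,\fa^t)$ is log canonical at a general point of $Z$, so $t\leq n$, and $E$ has coefficient one in $\Theta$. If $Z=X$, take instead $\fa=\Oo_X$, $t=0$ and $E=Y$.

Let $X'$ be the open set where $(X,\fa^t)$ is log canonical and the $s_i$ have no common zero. It meets $Z$. Choose a dense open $\Omega\subset\Pp^m$ such that $Z^\circ=\phi^{-1}\Omega$ lies in $X'$ and is \'etale over $\Omega$, and such that $Y$ and all strata of $\Supp\Theta$ are smooth over $\Omega$. Let $X^\circ\subset X'$ be the preimage of $\Omega$ and let $Y^\circ=f^{-1}X^\circ$.

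Let $\fa_1$ and $\fa_2$ be the two pull-backs of $\fa$ to $X\times X$, and let $\mathfrak d$ be the ideal generated by the sections $s_i\boxtimes s_j-s_j\boxtimes s_i$. On $Y^\circ\times Y^\circ$, $\mathfrak d$ generates the ideal of $\Gamma=Y^\circ\times_\Omega Y^\circ$. By the choice of $\Omega$, there are local coordinates along $\Gamma$ in which $\Gamma$ is defined by $m$ of the coordinates, and the components of $\Theta\times Y+Y\times\Theta$ are defined by other coordinates. These components have coefficients at most one. Consequently the pair
\[(X\times X,\ \fa_1^t\,\fa_2^t\,\mathfrak d^m)\]
is log canonical on $X^\circ\times X^\circ$, and blowing up any component of $\Gamma\cap(E\times E)$ gives a divisor of log discrepancy zero.

Now $\Gamma\cap(E\times E)$ maps onto $Z^\circ\times_\Omega Z^\circ$. So the closure of every component of $Z^\circ\times_\Omega Z^\circ$ is an lc center. One of these components is the diagonal. The closures of the others, together with the non-lc locus, form a set which does not contain the diagonal. By Lemma \ref{level} it has level $(2nk+n)+2n+2=k'$, and one of its equations is the required section.
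\end{proof}
Let $h\in H^0(X,2k'L)$ be the restriction of $H$ to the diagonal of $X\times X$. It does not vanish identically on $Z$.
\begin{lem}\label{open}
Let $h'\in H^0(X,\kappa L)$ be divisible by $hs_0\cdots s_m$ and not identically zero on $Z$. Then $U=Z\setminus\{h'=0\}$ satisfies
\[b_c(U)\leq2(m+1)(2\kappa+m)^m\deg Z.\]
\end{lem}
\begin{proof}
Let $R$ be the coordinate ring of $Z\setminus\{s_0=0\}$ and let $\bar R$ be its normalization. Both are finite over $\Cc[y]$, where $y_i=s_i/s_0$. Put $g=h'/s_0^\kappa\in R$.

We first use the classical argument with the Noether different. Write $H/(s_0\boxtimes s_0)^{k'}=\sum u_\alpha\otimes u'_\alpha$ in $R\otimes R$. For any $\xi\in\Cc(Z)$, summing over a general fibre of $\phi$ and using Lemma \ref{diag} gives
\[\frac{h}{s_0^{2k'}}\,\xi=\sum_\alpha u_\alpha\Tr(u'_\alpha\xi).\]
Let $\Delta$ be the ramification divisor of $\Spec\bar R\rightarrow\A^m$. If $\dv(\xi)+\Delta\geq0$, then the traces are polynomials, so $g\xi\in R$. It follows that $\bar R[1/g]=R[1/g]$ and that $\Delta\leq\dv(g)$. Thus $U=\Spec R[1/g]$ is normal and unramified in codimension one over $\A^m$. By purity of the branch locus it is \'etale over $\A^m$. Moreover $U$ is the preimage of $\Gm^{m+1}$ under the finite map $(y,g):\Spec R\rightarrow\A^{m+1}$. So Lemma \ref{aff} applies, and it remains to show $z_j\leq(2\kappa+m)^m\deg Z$.

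Let $\bar Z$ be the normalization of $Z$ and let $S_i=s_0^{-i}H^0(\bar Z,iL)\subset\bar R$. We have $y_i\in S_1$ and $g\in S_\kappa$. Let $\delta$ be a constant vector field on $\A^m$. Its lift to $\Spec\bar R$ has poles bounded by $\Delta$, hence $g\,\delta(g)\in\bar R$. On $\Pp^m$ it is regular and tangent to the hyperplane at infinity, so it does not increase pole orders along the components of $\{s_0=0\}\subset\bar Z$. Therefore $g\,\delta(g)\in S_{2\kappa}$, and
\[g^2y_1\cdots y_m\,\eta(\delta)\in S_{2\kappa+m}.\]
Take these functions for a basis of the directions of $\Lambda_j$, together with the linear equations of $\Lambda_j$. They are sections of $(2\kappa+m)L$ on $\bar Z$, and the zeros of $\eta|_{U_j}$ are isolated points of their common zero locus. We conclude by \eqref{bez}.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Proposition \ref{ind}]
We use induction on $m$, the case $m=0$ being clear. Recall that $b_c$ is subadditive for a decomposition into an open subset and its complement.

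\emph{Case (I): $A\setminus B$ is irreducible.} Its closure $Z$ is a component of $A$, and we may assume $\dim Z=m$. Choose a section $h_B$ of $kL$ which vanishes on $B$ but not on $Z$. Apply Lemma \ref{open} to $h'=h_Bhs_0\cdots s_m$, so that $\kappa=k+2k'+m+1$. Put $A'=A\cap\{h'=0\}$. Then $A\setminus B$ is the disjoint union of the open subset $U$ and $A'\setminus B$. The sets $B\subset A'$ have level $\kappa$, and $A'\setminus B$ has dimension less than $m$ and degree at most $\kappa\deg Z$. The induction hypothesis finishes this case.

\emph{Case (II): the general case.} Add $B$ to every term of the chain in Lemma \ref{chain} and delete repetitions. We obtain sets $B=B_0\subsetneq...\subsetneq B_s=A$ of level $l=(n+1)k+n+2$ such that each $B_i\setminus B_{i-1}$ is irreducible. Let $Z_i$ be its closure. By Case (I) it is enough to bound $\sum\deg Z_i$.

The $Z_i$ are distinct, none is contained in $B$, and $Z_i$ is a component of $B_i$. Those which are components of $A$ have total degree $\deg(A\setminus B)$. For any other $Z_i$, let $j>i$ be the first index such that $Z_i$ is not a component of $B_j$, and call $Z_j$ the parent of $Z_i$. Then $Z_i\subsetneq Z_j$. Since $Z_i$ is a component of $B_{j-1}$, it is a component of $Z_j\cap B_{j-1}$. By \eqref{bez}, the varieties with parent $Z_j$ have total degree at most $l^m\deg Z_j$. Passing to the parent raises the dimension, so it can be done at most $m$ times. Hence
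\[\sum\deg Z_i\leq(1+l^m+...+l^{m^2})\deg(A\setminus B).\qedhere\]
\end{proof}
\begin{proof}[Proof of Theorem \ref{lin}]
By Theorem \ref{bpf}, the divisor $L'=m_nkL$ satisfies our convention. Raising the equations to the power $m_n$, we see that $A$ and $B$ have level one with respect to $L'$. By \eqref{bez} the degree of $A\setminus B$ with respect to $L'$ is at most $L'^n$. So (ii) follows from Proposition \ref{ind}, with $C_n=m_n^nC(n,n,1)$. For (i) take $A=X$ and $B=\emptyset$, which have level one with respect to $m_nL$.
\end{proof}

\section{Examples and applications}\label{sapp}
\begin{eg}
For $n=7$ the variety $X_q$ has volume $O(q^{11})$, while $|\ctop{X_q}|$ is at least a constant times $q^{16}$. For any $n\geq7$, Theorem \ref{lin} and \eqref{final} show that the Cartier index of $K_{X_q}$ is at least a constant times $q^{(n-2)(n-6)/n}$.
\end{eg}
\begin{eg}
If $X$ is projective and log canonical with $-K_X$ nef, then Theorem \ref{lin} gives $b(X)\leq C_nL^n$ for every ample Cartier divisor $L$. This covers singular Calabi--Yau varieties of any dimension. For smooth Calabi--Yau threefolds, linear bounds on the Euler characteristic with explicit constants are found in \cite{CL} and \cite{KW}.
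\end{eg}
We finish with the other invariants of the varieties $X_q$.
\begin{proof}[Proof of Theorem \ref{app}]
By \eqref{final} it is enough to show that each of the three numbers is at least $N=N_q$. Let $\pi:X_q\rightarrow P$ be the cover, and choose $c$ in Section \ref{sfail} so that $K_{X_q}=\pi^*D$.

Since $\pi$ is finite and surjective, $Ib(X_q)\geq Ib(P)$. Take $N$ fixed points as in Lemma \ref{torus}, and a one-parameter subgroup $G\subset T$ on which their weights remain distinct. Let $\tilde P\rightarrow P$ be an equivariant resolution. By the equivariant decomposition theorem (\cite{BL}, 5.3), $IH^*_G(P)$ is a direct summand of the graded $H^*_G(P)$-module $H^*_G(\tilde P)$. Both are one-dimensional in degree zero. So this summand contains $1,\xi,...,\xi^{N-1}$, where $\xi$ is the equivariant first Chern class of $\Oo_P(kD)$. There are fixed points of $\tilde P$ over our $N$ points, and at these $\xi$ restricts to distinct multiples of the generator $u$ of $H^*_G(pt)=\Q[u]$. By the Vandermonde determinant, $1,\xi,...,\xi^{N-1}$ are independent over $\Q[u]$. On the other hand, the spectral sequence $\Q[u]\otimes IH^*(P)\Rightarrow IH^*_G(P)$ bounds the rank of $IH^*_G(P)$ by $Ib(P)$. Hence $Ib(P)\geq N$.

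The open set $P^\circ=P\setminus\Supp D$ is affine, and its coordinate ring is the ring of Lemma \ref{ring}. Its weights generate $\sigma$ and its part of weight zero is $\Cc$. So the elements of nonzero weight span a maximal ideal $\mathfrak m$, and $\mathfrak m/\mathfrak m^2$ has a weight on every extremal ray of $\sigma$. The corresponding point therefore has embedding dimension at least $N$. The general branch divisor avoids it, so a point $z\in X_q$ above it has the same embedding dimension. The section $s\in H^0(X_q,K_{X_q})$ with divisor $\pi^*D$ trivializes the canonical sheaf on $\pi^{-1}P^\circ$. As canonical singularities are Cohen--Macaulay, $z$ is Gorenstein.

Finally, the coordinate ring of $\pi^{-1}P^\circ$ is the quotient of the canonical ring by $s-1$. So the canonical ring needs at least $N$ generators.
\end{proof}

\begin{thebibliography}{BCHM}
\bibitem[BHPT]{BHPT} I. B\'ar\'any, G. Harcos, J. Pach and G. Tardos, \emph{Covering lattice points by subspaces}, Period. Math. Hungar. 43 (2001).
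\bibitem[BL]{BL} J. Bernstein and V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[CS]{CS} F. Catanese and M. Schneider, \emph{Bounds for stable bundles and degrees of Weierstrass schemes}, Math. Ann. 293 (1992).
\bibitem[CL]{CL} M.-C. Chang and A. F. Lopez, \emph{A linear bound on the Euler number of threefolds of Calabi--Yau and of general type}, Manuscripta Math. 105 (2001).
\bibitem[Che]{Che} H.-K. Chen, \emph{Betti numbers in three dimensional minimal model program}, arXiv preprint, 2016.
\bibitem[CH]{CH} J. A. Chen and C. D. Hacon, \emph{On the geography of threefolds of general type}, arXiv:0802.0884.
\bibitem[DS]{DS} R. Du and H. Sun, \emph{Inequalities of Chern classes on nonsingular projective $n$-folds of Fano and general type with ample canonical bundle}, arXiv:1712.03458.
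\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999).
\bibitem[F1]{F1} O. Fujino, \emph{Effective base point free theorem for log canonical pairs---Koll\'ar type theorem}, Tohoku Math. J. 61 (2009).
\bibitem[F2]{F2} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).
\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[Huh]{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013).
\bibitem[KW]{KW} A. Kanazawa and P. M. H. Wilson, \emph{Trilinear forms and Chern classes of Calabi--Yau threefolds}, arXiv:1201.3266.
\bibitem[Kat]{Kat} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
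\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem[MST]{MST} D. Martinelli, S. Schreieder and L. Tasin, \emph{On the number and boundedness of log minimal models of general type}, arXiv:1610.08932.
\bibitem[PZZ]{PZZ} X. Pan, D. Zhang and X. Zhang, \emph{Asymptotic Betti bounds for hypersurfaces in a singular variety}, arXiv:2601.20179.
\bibitem[Zha]{Zha} D.-Q. Zhang, \emph{Small bound for birational automorphism groups of algebraic varieties}, with an appendix by Y. Kawamata, arXiv:math/0609083.
\end{thebibliography}

\end{document}
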